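\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kbas}{\mathfrak{k}\text{-}bas}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\ch}{\mathrm{ch}}

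\title{Chiral $W^*$-Modules and the Chiral Equivariant Cohomology for Non-Commutative Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The chiral equivariant cohomology of an arbitrary chiral $W^*$-module is determined for every compact connected Lie group: it is the cohomology of an explicit subcomplex of the module. For tori this is Okumura's theorem that the chiral equivariant and chiral basic cohomologies agree, and it is shown that they agree in general only for tori. The proof rests on a vanishing theorem for tensor products of negative level and integrable modules over affine Lie algebras. As applications, the chiral equivariant cohomology of a transformation Lie algebroid is identified with a relative cohomology of the current algebra, and it is computed explicitly for the duals of all compact connected Poisson-Lie groups.
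\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a compact connected Lie group with Lie algebra $\g$. In the classical theory, the equivariant cohomology of a $W^*$-\textit{module} equals its basic cohomology (see \cite{GS}). This is the algebraic form of the isomorphism $H_G(M)\cong H(M/G)$ for a free action.

Lian-Linshaw \cite{LL} defined the \textit{chiral equivariant cohomology} $\mathbf{H}_G(\A)$ by replacing the Weil algebra with the \textit{semi-infinite Weil complex} $\W(\g)$ of Feigin-Frenkel \cite{FF}. Lian-Linshaw-Song \cite{LLS1} extended the definition to $\mathfrak{sg}[t]$-modules $\A$ and considered the \textit{chiral principal map} $\mathbf{H}_{bas}(\A)\to\mathbf{H}_G(\A)$. They also showed that the chiral equivariant cohomology of the chiral de Rham complex, and of its small version, vanishes in positive weights when the action is locally free \cite{LLS1,LLS2}.

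\textit{Chiral $W^*$-modules} are due to Okumura \cite{Oku}. He proved that
\begin{equation}\label{eq:oku}
\mathbf{H}_{bas}(\A)\cong \mathbf{H}_G(\A)
\end{equation}
for every chiral $W^*$-module $\A$, provided that $G$ is commutative \cite[Theorem 3.9]{Oku}. Under the same assumption he computed the \textit{chiral equivariant Lie algebroid cohomology} of transformation Lie algebroids and of the cotangent Lie algebroid of the dual Poisson-Lie group $G^*$ \cite[Corollary 6.7, Proposition 6.8]{Oku}. The classical counterpart of the last result is due to Ginzburg \cite{Gin}. We know of no extension of these three results to non-commutative groups.

In this paper, we remove the commutativity from all three. Write $\g=\fz\oplus\g'$, where $\fz$ is the center and $\g'=[\g,\g]$, and set
\[
\fk:=\fz[t]\oplus\g',\qquad \fu:=t\g'[t],\qquad\text{so that}\quad \g[t]=\fk\ltimes\fu .
\]
Our main result, Theorem \ref{thm:main}, is a canonical isomorphism
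\begin{equation}\label{eq:main}
\mathbf{H}_G(\A)\cong H\bigl((\A^{\fin})_{\kbas}\bigr)
\end{equation}
for every $G$ and every chiral $W^*$-module $\A$. Here $\A^{\fin}$ is the space of $\fu$-finite vectors, which is all of $\A$ whenever the weights are bounded below, and the subscript denotes the vectors killed by the Lie derivatives and interior products of $\fk$. For a torus, \eqref{eq:main} is \eqref{eq:oku}. For a semisimple group, the right-hand side is the \textit{classical} basic cohomology with respect to the zero modes.

For a transformation Lie algebroid $M\times\g$ we obtain $H_{\ch,G}(M\times\g)\cong H(\g[t],\fk;V_M)$, where $V_M$ is the algebra of chiral functions on $M$ (Theorem \ref{thm:transf}). Together with a theorem of Fishel-Grojnowski-Teleman \cite{FGT}, this gives free generators of $H_{\ch,G}(T^*G^*)$ over the invariant functions, for every compact connected Poisson-Lie group (Theorem \ref{thm:PL}). Each exponent of $\g'$ contributes an odd field, which is not seen by the chiral basic cohomology. Hence \eqref{eq:oku} fails for every non-commutative $G$ (Corollary \ref{cor:sharp}).

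The difficulty in the non-commutative case is that $\g[t]$ does not act semisimply on $\W(\g)$, so that the acyclicity of $\W(\g)$ does not pass to invariants. We overcome it by proving
\[
H^j(\fu;\W(\g))=0\qquad (j>0).
\]
This is a case of a general vanishing theorem for affine Lie algebras (Theorem \ref{thm:vanish}). Its proof uses Arkhipov's twisting functors \cite{Ark,AS}, and a count of reflections modeled on Lusztig's bound for the structure constants of affine Hecke algebras \cite[Section 7]{Lus}. What we need from these two sources is proved below.

Section 2 collects the definitions. Section 3 is devoted to the vanishing theorem, and Section 4 to the proof of \eqref{eq:main}. Lie algebroids and Poisson-Lie groups are treated in Section 5.

\vspace{10pt}
The ground field $\K$ is $\mathbb{R}$ or $\C$, and $\g=\mathrm{Lie}(G)\otimes_{\mathbb{R}}\K$. Tensor products of super vector spaces follow the usual sign rule.

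\section{Preliminaries}

\subsection{Chiral Equivariant Cohomology}

Our conventions are those of \cite{Oku}. A \textit{differential $\mathfrak{sg}[t]$-module} is a complex $(\A,d)$, graded by degree and weight, with operators $L_x$ and $\iota_x$ depending linearly on $x\in\g[t]$ such that
\[
[d,\iota_x]=L_x,\quad [L_x,L_y]=L_{[x,y]},\quad [L_x,\iota_y]=\iota_{[x,y]},\quad [\iota_x,\iota_y]=0 .
\]
The operators $L_x$ and $\iota_x$ have degrees $0$ and $-1$, and have weight $-n$ if $x\in\g t^n$. Each vector is killed by $L_x$ and $\iota_x$ for $x\in t^n\g[t]$ with $n$ large. The Lie algebra $\g[t]$ always acts through $L$. We write $\A_{hor}$ for the joint kernel of all $\iota_x$, and $\A_{bas}$ for that of all $\iota_x$ and $L_x$. If only $x\in\fk$ is used, the latter becomes a larger subcomplex $\A_{\kbas}$.

The semi-infinite Weil complex $\W=\W(\g)=\cE\otimes\cS$ is the tensor product of the $bc$-system and the $\beta\gamma$-system of $\g$. The generators $b^\xi,c^{\xi^*},\beta^\xi,\gamma^{\xi^*}$ have degrees $-1,1,-2,2$ and weights $1,0,1,0$. It is a differential $\mathfrak{sg}[t]$-module with $\iota_{\xi t^n}=b^\xi_{(n)}$ and $L_{\xi t^n}=(\Theta^\xi_\cE+\Theta^\xi_\cS)_{(n)}$, where $\Theta_\cE$ and $\Theta_\cS$ are the quadratic currents of the adjoint action. We use the following standard facts (see \cite{Akm,FF,LL}).
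\begin{enumerate}[(W1)]
\item The component $\W^p[n]$ of degree $p$ and weight $n$ is finite-dimensional. It vanishes unless $n\ge0$ and $p\ge-2n$.
\item The cohomology of $(\W,d_\W)$ is $\W^0[0]=\K\mathbf{1}$.
\item The currents $\Theta_\cE$ and $\Theta_\cS$ vanish on $\fz$. Their modes satisfy the affine commutation relations for the Killing form and for its negative, respectively.
\end{enumerate}
By definition, $\mathbf{H}_{bas}(\A)=H(\A_{bas})$ and $\mathbf{H}_G(\A)=H((\A\otimes\W)_{bas})$. The chiral principal map is induced by $a\mapsto a\otimes\mathbf{1}$.

\begin{definition}[{\cite[Definition 3.1]{Oku}}]
A \textbf{chiral $W^*$-module} is a differential $\mathfrak{sg}[t]$-module with an action of the vertex subalgebra $\langle c,\gamma\rangle\subset\W$, compatible with the gradings and the differentials, such that
\begin{equation}\label{eq:Wstar}
[L_{\xi t^m},c^{\xi^*}_{(n)}]=c^{\mathrm{ad}^*\xi\cdot\xi^*}_{(m+n)},\qquad
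[\iota_{\xi t^m},c^{\xi^*}_{(n)}]=\langle\xi^*,\xi\rangle\delta_{m+n,-1}
\end{equation}
for all $\xi\in\g$, $\xi^*\in\g^*$, $m\ge0$ and $n\in\mathbb{Z}$.
\end{definition}

The operators $c^{\xi^*}_{(n)}$ anticommute, have weight $-n-1$, and kill a given vector when $n$ is large.

\subsection{Lie Algebra Cohomology}

Let $\mathfrak{a}$ be a Lie algebra such as $\g[t]$ or $\fu$, non-negatively graded with finite-dimensional components. Let $V$ be an $\mathfrak{a}$-module in which each vector is killed by almost all components. We denote by $H(\mathfrak{a};V)$ the cohomology of the Chevalley-Eilenberg complex $C(\mathfrak{a};V)=\bigwedge\mathfrak{a}^*\otimes V$, where $\mathfrak{a}^*$ is the graded dual. For a $\g[t]$-module $V$, the relative cohomology $H(\g[t],\fk;V)$ is the cohomology of $C(\fu;V)^{\fk}$.

We will use Kostant's theorem \cite{Kos61} in the following form. Let $\n^-\oplus\h\oplus\n^+$ be a complex semisimple Lie algebra with Weyl vector $\bar\rho$, and let $V$ be a locally finite module over it. If $\mu$ is a weight of $H^i(\n^+;V)$ or of $H_i(\n^-;V)$, then $(\mu+\bar\rho\,|\,\alpha)<0$ for exactly $i$ positive roots $\alpha$.

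\section{A Vanishing Theorem for Affine Lie Algebras}

Until Corollary \ref{cor:W}, we assume that $\K=\C$ and that $\g=\n^-\oplus\h\oplus\n^+$ is simple, with dual Coxeter number $h^\vee$. Let $\hat\g=\g[t^{\pm1}]\oplus\C K\oplus\C D$ be the affine Lie algebra, with Cartan subalgebra $\hat\h$ and normalized invariant form $(\,|\,)$ as in \cite{Kac}. Thus $\fu=t\g[t]$, and we set $\fu^-:=t^{-1}\g[t^{-1}]$. All modules are assumed to be $\hat\h$-diagonalizable, and all weights to be integral on the real coroots.

\subsection{Crossing a Wall}

We regard a root $\sigma=\alpha+n\delta$ as the affine function $x\mapsto\alpha(x)+n$ on the real span $\h_{\mathbb{R}}$ of the coroots of $\g$. The zero sets of the real roots are the \textit{walls}, and they cut $\h_{\mathbb{R}}$ into \textit{alcoves}. The roots which are positive on a given alcove form a positive system. It is the standard one for the fundamental alcove, and is conjugate to it under the affine Weyl group in general.

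By a \textit{dominant segment} we mean a segment from a point $p_0$ of the fundamental alcove to a point $q$ of some alcove, which never meets two walls at once and satisfies $\alpha(q-p_0)>0$ for all positive roots $\alpha$ of $\g$. Fix such a segment. Let $p_1,\dots,p_r$ be the successive points at which it meets a wall, and $\mathsf{a}_0,\dots,\mathsf{a}_r$ the alcoves through which it passes. The real root which vanishes at $p_l$ and is positive on $\mathsf{a}_{l-1}$ has the form
\[
\sigma_l=-\alpha_l+n_l\delta\qquad\text{with}\quad\alpha_l>0 .
\]
Let $\n_l^+$ and $\n_l^-$ be the sums of the root spaces for the roots which are positive and negative on $\mathsf{a}_l$, respectively. In particular $\n_0^+=\n^+\ltimes\fu$ and $\n_0^-=\n^-\ltimes\fu^-$. Let $\rho_0$ be a Weyl vector of $\hat\g$, and set $\rho_l:=\rho_{l-1}-\sigma_l$. Since $\sigma_l$ is a simple root for $\mathsf{a}_{l-1}$, the weight $\rho_l$ is a Weyl vector for $\mathsf{a}_l$. We denote by $\cO_l$ the category of $\hat\g$-modules $M$ such that $\dim U(\n_l^+)v<\infty$ for all $v\in M$. The weight spaces of $M$ may be infinite-dimensional.

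In the rest of this subsection we fix $l\ge1$, write $\sigma=\sigma_l$, and choose an $\mathfrak{sl}_2$-triple $(e,\sigma^\vee,f)$ for $\sigma$. Set $\m^\pm:=\n_{l-1}^\pm\cap\n_l^\pm$. Then
\[
\n_{l-1}^+=\C e\ltimes\m^+,\quad \n_l^+=\C f\ltimes\m^+,\quad
\n_{l-1}^-=\C f\ltimes\m^-,\quad \n_l^-=\C e\ltimes\m^- .
\]
The values of the roots at $p_l$ decompose $\m^\pm$ into finite-dimensional $\mathfrak{sl}_2$-modules. From $U(\n_l^+)=\C[f]U(\m^+)$ we see that an integrable module in $\cO_{l-1}$ belongs to $\cO_l$.

\begin{lemma}\label{lem:sl2}
Let $Y$ be a module over $\C e\oplus\hat\h\oplus\C f$, and let $Y^e$ be the kernel of $e$. Let $\lambda$ be a weight and $m=\lambda(\sigma^\vee)+1$. Consider the map $f:Y_{\lambda+\sigma}\to Y_\lambda$.
\begin{enumerate}[(i)]
\item Suppose that $e$ is locally nilpotent. If the map is not injective, then $m<0$ and $Y^e_{\lambda-m\sigma}\ne0$. If it is not surjective, then either the same conclusion holds or $Y^e_\lambda\neq0$.
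\item Suppose that $f$ is locally nilpotent and $m\le0$. Then the map is surjective, and its kernel is isomorphic to $Y_{\lambda+\sigma}/eY_\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases the Casimir element $\omega=4fe+(\sigma^\vee+1)^2=4ef+(\sigma^\vee-1)^2$ is locally finite, and $4fe=\omega-m^2$ on $Y_\lambda$.

(i) A non-zero vector in the kernel generates a finite-dimensional irreducible module of lowest weight $\lambda+\sigma$. Hence $m+1\le0$, and the highest weight is $\lambda-m\sigma$. If the map is not surjective, then $fe$ is not bijective on $Y_\lambda$, so $\omega y=m^2y$ for some non-zero $y\in Y_\lambda$. Take the largest $i$ with $e^iy\ne0$. Then $(m+2i)^2=m^2$, so that $i=0$ or $i=-m>0$.

(ii) Let $y\in Y_\lambda$ be an eigenvector of $\omega$, and take the largest $i$ with $f^iy\neq0$. The eigenvalue is $(m-2-2i)^2>m^2$. Hence $fe$ is bijective on $Y_\lambda$, which gives both assertions.
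\end{proof}

Let $M\in\cO_{l-1}$, and suppose that $f$ is injective on $M$. As $\mathrm{ad}\,f$ is locally nilpotent on $U(\hat\g)$, we have the Ore localization $M_f\supset M$ at the powers of $f$. We set
\[
T_lM:=M_f/M .
\]
Up to an automorphism of $\hat\g$, this is the twisting functor of \cite{Ark,AS}.

\begin{lemma}\label{lem:loc}
We have $\dim U(\m^+)w<\infty$ for all $w\in M_f$, and $T_lM\in\cO_l$.
\end{lemma}
\begin{proof}
We may assume that $w=f^{-i}v$ for a weight vector $v\in M$. Grade all modules by the real parts of the eigenvalues of $p_l+D\in\hat\h$. Then $f$ has degree $0$ and $\n_{l-1}^-$ has degrees $\le0$. So the degrees of $U(\hat\g)v$ and of its localization are bounded above. The algebra $\m^+$ has positive degrees, and $U(\m^+)$ is finite-dimensional below any given degree. This proves the first assertion. The second follows since $f$ is locally nilpotent on $T_lM$.
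\end{proof}

\begin{lemma}\label{lem:cross}
Let $M$ be as above and let $\chi$ be a weight.
\begin{enumerate}[(i)]
\item Suppose that $H^j(\n_l^+;T_lM)_{\chi-\rho_l}\neq0$. Then either $H^j(\n_{l-1}^+;M)_{\chi-\rho_{l-1}}\neq0$, or
\[
\chi(\sigma^\vee)<0\quad\text{and}\quad H^i(\n_{l-1}^+;M)_{s_\sigma\chi-\rho_{l-1}}\neq0\ \text{ for some } i\in\{j,j+1\}.
\]
\item Let $N$ be an integrable module, and suppose that $\chi(\sigma^\vee)\le0$. Then there is an injection
\[
H_j(\n_{l-1}^-;M\otimes N)_{\chi-\rho_{l-1}}\hookrightarrow H_j(\n_l^-;T_lM\otimes N)_{\chi-\rho_l}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Set $\lambda=\chi-\rho_{l-1}$. In the notation of Lemma \ref{lem:sl2},
\[
m=\chi(\sigma^\vee),\qquad \lambda+\sigma=\chi-\rho_l,\qquad \lambda-m\sigma=s_\sigma\chi-\rho_{l-1}.
\]
On $\bigwedge(\m^+)^*\otimes M_f$ and on $\bigwedge\m^-\otimes M_f\otimes N$, the element $f$ acts as the sum of a bijective operator and a commuting locally nilpotent one. So it acts bijectively. The Hochschild-Serre sequences for the ideals $\m^\pm$ therefore give
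\begin{equation}\label{eq:acyc}
H^\bullet(\n_l^+;M_f)=0,\qquad H_\bullet(\n_{l-1}^-;M_f\otimes N)=0 .
\end{equation}

(i) Set $Y^i=H^i(\m^+;M)$, on which $e$ is locally nilpotent. By \eqref{eq:acyc}, we have $H^j(\n_l^+;T_lM)_{\lambda+\sigma}\cong H^{j+1}(\n_l^+;M)_{\lambda+\sigma}$. The Hochschild-Serre sequence reads
\[
0\to Y^j_\lambda/fY^j_{\lambda+\sigma}\to H^{j+1}(\n_l^+;M)_{\lambda+\sigma}\to\ker\bigl(f|_{Y^{j+1}_{\lambda+\sigma}}\bigr)\to0 .
\]
Likewise $H^i(\n_{l-1}^+;M)$ maps onto $(Y^i)^e$. Now apply Lemma \ref{lem:sl2} (i) to $Y^j$ and $Y^{j+1}$.

(ii) Set $Z^i=H_i(\m^-;T_lM\otimes N)$, on which $f$ is locally nilpotent. By \eqref{eq:acyc}, the source of the desired map is isomorphic to the middle term of
\[
0\to Z^{j+1}_\lambda/fZ^{j+1}_{\lambda+\sigma}\to H_{j+1}(\n_{l-1}^-;T_lM\otimes N)_\lambda\to\ker\bigl(f|_{Z^j_{\lambda+\sigma}}\bigr)\to0 .
\]
By Lemma \ref{lem:sl2} (ii), this term is isomorphic to $Z^j_{\lambda+\sigma}/eZ^j_\lambda$. The Hochschild-Serre sequence for $\m^-\subset\n_l^-$ embeds the latter space in $H_j(\n_l^-;T_lM\otimes N)_{\lambda+\sigma}$.
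\end{proof}

\subsection{Negative Levels}

For $y\in\h_{\mathbb{R}}$, let $\pi(y)$ be the number of positive roots $\alpha'$ of $\g$ with $\alpha'(y)>0$. Since the segment is dominant, we have
\begin{equation}\label{eq:mono}
\pi(x)\ge\pi(x-p_0)\ge\pi(x-p_1)\ge\dots\ge\pi(x-p_r)\qquad(x\in\h_{\mathbb{R}}).
\end{equation}

\begin{lemma}\label{lem:fold}
If $\alpha$ is a positive root and $\alpha(y)>0$, then $\pi(s_\alpha y)\le\pi(y)-1$.
\end{lemma}
\begin{proof}
The positive roots $\alpha'$ with $s_\alpha\alpha'>0$ are permuted by $s_\alpha$, so they contribute equally to $\pi(y)$ and $\pi(s_\alpha y)$. Any other positive root $\alpha'$ satisfies $\alpha'(\alpha^\vee)>0$, and hence $\alpha'(s_\alpha y)<\alpha'(y)$. One of these is $\alpha$, which is counted in $\pi(y)$ but not in $\pi(s_\alpha y)$.
\end{proof}

\begin{proposition}\label{prop:neg}
Let $M\in\cO_0$ be locally finite over $\g$ and of level $k$, where $k+h^\vee<0$. Then, for any dominant segment, the modules $M_0:=M$ and $M_l:=T_lM_{l-1}$ are defined for all $l\le r$. That is, a root vector for $-\sigma_l$ acts injectively on $M_{l-1}$.
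\end{proposition}
\begin{proof}
Identify $\h$ with $\h^*$. For a weight $\chi$ of level $\kappa:=k+h^\vee$, set $x(\chi):=\kappa^{-1}\chi|_\h\in\h_{\mathbb{R}}$. For every real root $\sigma$ we have
\begin{equation}\label{eq:x}
(\chi\,|\,\sigma)=\kappa\,\sigma(x(\chi)),
\end{equation}
and $x(s_\sigma\chi)$ is the reflection of $x(\chi)$ in the wall of $\sigma$. Since $\kappa<0$ and $\sigma_l(p_l)=0$, it follows that
\begin{equation}\label{eq:side}
\chi(\sigma_l^\vee)>0\iff\alpha_l(x(\chi)-p_l)>0,\qquad
x(s_{\sigma_l}\chi)-p_l=s_{\alpha_l}(x(\chi)-p_l).
\end{equation}
We prove by induction on $l$ that $M_l$ is defined and that
\begin{equation}\label{eq:ind}
H^j(\n_l^+;M_l)_{\chi-\rho_l}\neq0\ \Longrightarrow\ j\ge\pi(x(\chi)-p_l).
\end{equation}

Let $l=0$. By the Hochschild-Serre spectral sequence, $\chi-\rho_0$ is a weight of $H^i(\n^+;H^{j-i}(\fu;M))$ for some $i\le j$. Kostant's theorem and $\kappa<0$ give $i=\pi(x(\chi))$. So \eqref{eq:ind} follows from \eqref{eq:mono}.

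Let $l\ge1$, and let $f$ be a root vector for $-\sigma_l$. The vectors of $M_{l-1}$ killed by a power of $f$ form a $\hat\g$-submodule. Suppose that it is non-zero. Then it contains a non-zero $\n_{l-1}^+$-invariant vector, say of weight $\chi-\rho_{l-1}$. This vector generates a finite-dimensional $\mathfrak{sl}_2$-module, so $\chi(\sigma_l^\vee)\ge1$. By \eqref{eq:mono} and \eqref{eq:side},
\[
\pi(x(\chi)-p_{l-1})\ge\pi(x(\chi)-p_l)\ge1 .
\]
This contradicts \eqref{eq:ind} for $l-1$ and $j=0$. Hence $M_l$ is defined, and it lies in $\cO_l$ by Lemma \ref{lem:loc}.

Suppose now that $H^j(\n_l^+;M_l)_{\chi-\rho_l}\neq0$, and apply Lemma \ref{lem:cross} (i). In the first case, \eqref{eq:ind} follows from the induction hypothesis and \eqref{eq:mono}. In the second case, $\chi':=s_{\sigma_l}\chi$ satisfies $\chi'(\sigma_l^\vee)>0$, and
\[
j+1\ge\pi(x(\chi')-p_{l-1})\ge\pi(x(\chi')-p_l)\ge\pi(x(\chi)-p_l)+1 .
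\]
The last inequality comes from \eqref{eq:side} and Lemma \ref{lem:fold}.
\end{proof}

\subsection{Positive Levels}

The next lemma is the usual Casimir argument (cf.\ \cite{GL}).

\begin{lemma}\label{lem:cas}
Let $X\in\cO_r$. Let $\chi$ be a weight of positive level such that $(\chi\,|\,\sigma)\ge0$ for all real roots $\sigma$ positive on $\mathsf{a}_r$. Then $H_j(\n_r^-;X)_{\chi-\rho_r}=0$ for $j>0$.
\end{lemma}
\begin{proof}
Homology commutes with direct limits, and a finitely generated object of $\cO_r$ has a finite filtration whose quotients are highest weight modules. So we may assume that $X$ is a module of highest weight $\mu$.

Resolve $X$ by direct sums $P_i$ of modules induced from finite-dimensional $(\hat\h\oplus\n_r^+)$-modules. These lie in $\cO_r$ and are free over $U(\n_r^-)$. The Casimir operator \cite[Chapter 2]{Kac} is an endomorphism of this resolution which lifts the scalar $(\mu+2\rho_r\,|\,\mu)$, so it acts on $H_j(\n_r^-;X)$ by that scalar. On $(P_j/\n_r^-P_j)_\lambda$ it acts by $(\lambda+2\rho_r\,|\,\lambda)$.

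Suppose that $\lambda=\chi-\rho_r$ is a weight of $H_j(\n_r^-;X)$ with $j>0$. Then $\eta:=\mu-\lambda$ is a non-empty sum of positive roots, and the equality of the two scalars reads
\[
2(\chi\,|\,\eta)+(\eta\,|\,\eta)=0 .
\]
Both terms are non-negative. The second vanishes only if $\eta$ is a positive multiple of $\delta$, and then the first is positive. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:vanish}
Let $M\in\cO_0$ be locally finite over $\g$ and of level $k$, and let $N\in\cO_0$ be integrable of level $k'$. Assume that
\[
k+h^\vee<0<k+k'+h^\vee .
\]
Then $H_j(\fu^-;M\otimes N)=0$ for all $j>0$.
\end{theorem}
\begin{proof}
Suppose that $H_j(\fu^-;M\otimes N)\ne0$ for some $j>0$. This is a locally finite $\g$-module. Let $\lambda\in\hat\h^*$ be the highest weight of one of its irreducible summands. By Kostant's theorem, the $\lambda$-component of $H_i(\n^-;H_\bullet(\fu^-;M\otimes N))$ vanishes for $i>0$. The Hochschild-Serre spectral sequence thus gives $H_j(\n_0^-;M\otimes N)_\lambda\neq0$.

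Set $\chi=\lambda+\rho_0$, $\kappa=k+k'+h^\vee>0$ and $x=\kappa^{-1}\chi|_\h$, so that \eqref{eq:x} holds again. We have $\alpha(x)>0$ for all positive roots $\alpha$ of $\g$. Hence there is a dominant segment with $p_0$ close to $0$ and with $q$ so close to $x$ that $x$ lies in the closure of $\mathsf{a}_r$. Let $M_l$ be the modules of Proposition \ref{prop:neg}.

For each $l$ we have $\sigma_l(q)<0$, hence $\sigma_l(x)\le0$, hence $\chi(\sigma_l^\vee)\le0$. Applying Lemma \ref{lem:cross} (ii) $r$ times, we obtain
\[
H_j(\n_r^-;M_r\otimes N)_{\chi-\rho_r}\neq0 .
\]
But $M_r\otimes N\in\cO_r$, and every real root positive on $\mathsf{a}_r$ is non-negative at $x$. This contradicts Lemma \ref{lem:cas}.
\end{proof}

We return to an arbitrary compact connected $G$ and to $\fu=t\g'[t]$.

\begin{corollary}\label{cor:W}
We have $H^j(\fu;\W(\g))=0$ for all $j>0$.
\end{corollary}
\begin{proof}
We may assume $\K=\C$. The module $\W(\g)$ is the tensor product of $\W(\fz)$ and the semi-infinite Weil complexes of the simple ideals. By the K\"unneth formula, we may assume that $\g$ is simple.

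Let $D$ act by the negative of the weight. By (W3), $\cS$ and $\cE$ are $\hat\g$-modules of levels $-2h^\vee$ and $2h^\vee$. Let $M$ and $N$ be their contragredients, that is, their graded duals with respect to degree and weight, on which $\hat\g$ acts through the Chevalley anti-involution. By (W1), $M$ and $N$ lie in $\cO_0$ and are locally finite over $\g$.

A non-zero monomial of weight $n$ in $\cE$ has $O(1+\sqrt n)$ factors, since the generators are odd. So the $\h$-weights of $N[n]$ have length $O(1+\sqrt n)$. The $i$-th power of a root vector for $\alpha+m\delta$, $\alpha\ne0$, shifts the $\h$-weight by $i\alpha$ and $n$ by $-im$. Hence it kills any given vector for large $i$, and $N$ is integrable.

Theorem \ref{thm:vanish} now applies with $k=-2h^\vee$ and $k'=2h^\vee$. The complex $C(\fu;\W)$ is the graded dual of $\bigwedge\fu^-\otimes M\otimes N$, with finite-dimensional components, and the assertion follows.
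\end{proof}

\section{Chiral $W^*$-Modules}

\subsection{Finite Vectors and the Mathai-Quillen Maps}

Let $\A$ be a chiral $W^*$-module. Set
\[
\A^{\fin}:=\{a\in\A \mid \dim U(\fu)a<\infty\}.
\]
A vector lies in $\A^{\fin}$ if and only if it is killed by the components of $U(\fu)$ of all sufficiently large degrees in $t$. So $\A^{\fin}$ is a graded subspace. It equals $\A$ if the weights of $\A$ are bounded below, or if $G$ is commutative.

\begin{lemma}\label{lem:fin}
The subspace $\A^{\fin}$ is a chiral $W^*$-submodule, and $(\A\otimes\W)_{bas}=(\A^{\fin}\otimes\W)_{bas}$.
\end{lemma}
\begin{proof}
Let $F\subset\A$ be finite-dimensional and $\fu$-stable. Then so are
\[
dF,\qquad \sum_{x\in\g[t]}L_xF,\qquad \sum_{x\in\g[t]}\iota_xF,\qquad \sum_{\xi^*\in\g^*,\ m\ge n}c^{\xi^*}_{(m)}F\quad(n\in\mathbb{Z}).
\]
The fields $\gamma^{\xi^*}(z)$ are combinations of $[d,c^{\xi^*}(z)]$ and of products of the fields $c(z)$. This proves the first assertion.

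A basic element of $\A\otimes\W$ lies in $\A\otimes F'$ for some finite-dimensional $\fu$-submodule $F'\subset\W$. It defines a $\fu$-linear map $F'^*\to\A$, whose image lies in $\A^{\fin}$. This proves the second.
\end{proof}

Choose a basis $(\xi_i)$ of $\g$ adapted to $\fz\oplus\g'$, with dual basis $(\xi_i^*)$. For $\nu=(i,n)$ with $n\ge0$, set
\[
x_\nu:=\xi_it^n,\qquad \theta^\nu:=c^{\xi_i^*}_{(-n-1)}\in\mathrm{End}\,\A .
\]
The indices split into two sets $I_\fk$ and $I_\fu$, which give bases of $\fk$ and $\fu$. By \eqref{eq:Wstar}, $[\iota_{x_\mu},\theta^\nu]=\delta_{\mu\nu}$. Moreover the spans of $(\theta^\nu)_{\nu\in I_\fk}$ and $(\theta^\nu)_{\nu\in I_\fu}$ transform under $\fk$ as $\fk^*$ and $\fu^*$, because $\xi_it^n\in\fk$ means that $n=0$ or that $\xi_i$ is central. We use the two automorphisms
\[
\Psi:=\exp\Bigl(\sum_{\nu\in I_\fk}\theta^\nu\otimes\iota_{x_\nu}\Bigr),\qquad
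\Phi:=\exp\Bigl(\sum_{\nu\in I_\fk\cup I_\fu}\theta^\nu\otimes\iota_{x_\nu}\Bigr)
\]
of $\A\otimes\W$; both exponents are locally nilpotent. The second is the chiral Mathai-Quillen map of \cite{LL,Oku}.

\begin{lemma}\label{lem:MQ}
The maps $\Psi$ and $\Phi$ commute with the action of $\fk$. The operator $\iota_x\otimes1+1\otimes\iota_x$ is conjugated to $\iota_x\otimes1$ by $\Psi$ for $x\in\fk$, and by $\Phi$ for $x\in\g[t]$. For $x=\xi t^n$, the map $\Phi$ conjugates $L_x\otimes1+1\otimes L_x$ to
\begin{equation}\label{eq:twist}
L_x\otimes1+1\otimes L_x+\sum_i\sum_{0\le j<n}c^{\xi_i^*}_{(n-j-1)}\otimes\iota_{[\xi,\xi_i]t^j}.
\end{equation}
\end{lemma}
\begin{proof}
The assertions on $\Phi$ are in \cite[Proposition 3.3]{Oku}. The exponent $\psi$ of $\Psi$ is $\fk$-invariant by the remark above. For $x\in\fk$ it satisfies $[\psi,\iota_x\otimes1]=-1\otimes\iota_x$ and $[\psi,1\otimes\iota_x]=0$.
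\end{proof}

The following is an adaptation of the classical argument in \cite[Section 4.3]{GS}.

\begin{proposition}\label{prop:k}
The map $\A_{\kbas}\to(\A\otimes\W)_{\kbas}$, $a\mapsto a\otimes\mathbf{1}$, is a quasi-isomorphism.
\end{proposition}
\begin{proof}
Let $\A'$ be the joint kernel of the $\iota_x$ with $x\in\fk$. By Lemma \ref{lem:MQ}, $\Psi$ identifies $(\A\otimes\W)_{\kbas}$ with $(\A'\otimes\W)^\fk$, and it fixes $\A\otimes\mathbf{1}$. Its exponent lowers the degree in the factor $\W$ and does not raise the weight in that factor. So the transported differential has the form
\[
d'=1\otimes d_\W+R,
\]
where $R$ raises neither the $\W$-degree nor the $\W$-weight.

We must show that the quotient $Q=(\A'\otimes(\W/\K\mathbf{1}))^\fk$ is acyclic. The algebra $\fk$ acts on $\W$ through $\g'$, so $Q$ is graded by $\W$-degree and $\W$-weight. By (W1), (W2) and complete reducibility, $\W/\K\mathbf{1}$ has a weight-preserving contracting homotopy $h$ commuting with $\fk$.

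Let $b\in Q$ be a cocycle with $\W$-weights at most $n$, and let $b_p$ be its component of highest $\W$-degree $p$. Then $(1\otimes d_\W)b_p=0$. Hence $b-d'(1\otimes h)b_p$ has $\W$-degrees less than $p$ and $\W$-weights at most $n$. By (W1), repeating this step reduces $b$ to zero.
\end{proof}

\subsection{Reduction from $\g[t]$ to $\fk$}

The proof of the next lemma uses a filtration of Hochschild-Serre type \cite{HS}.

\begin{lemma}\label{lem:koszul}
Let $\B$ be a chiral $W^*$-module such that $H^q(\g[t],\fk;\B_{hor})=0$ for all $q>0$. Then the inclusion $\B_{bas}\to\B_{\kbas}$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
For $b\in\B_{\kbas}$, define $\tau_q(b)\in C^q(\fu;\B)^\fk$ by
\[
\tau_q(b)(y_1,\dots,y_q):=\iota_{y_q}\cdots\iota_{y_1}b ,
\]
and set $F_q:=\ker\tau_{q+1}$. Only finitely many $\iota_{x_\nu}$ are non-zero on a given vector, so the increasing filtration $(F_q)$ exhausts $\B_{\kbas}$. The map $\tau_q$ induces an isomorphism
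\[
F_q/F_{q-1}\cong C^q(\fu;\B_{hor})^\fk .
\]
Indeed, a cochain $\varphi$ on the right is the image of the element
\[
\sum_{\nu_1<\dots<\nu_q}\theta^{\nu_1}\cdots\theta^{\nu_q}\varphi(x_{\nu_1},\dots,x_{\nu_q})\in F_q,
\]
where the indices run over $I_\fu$ with any total order. The Cartan relations give
\[
\tau_{q+1}(db)=d_\fu\tau_q(b)+(-1)^{q+1}d\circ\tau_{q+1}(b),
\]
where $d_\fu$ is the Chevalley-Eilenberg differential. Hence $dF_q\subset F_{q+1}$, and $\tau_{q+1}(db)=d_\fu\tau_q(b)$ for $b\in F_q$.

Let $b\in\B_{\kbas}$ satisfy $db\in\B_{bas}$. If $b\in F_q$ with $q>0$, then $\tau_q(b)$ is a cocycle. By assumption it equals $d_\fu\tau_{q-1}(b')$ for some $b'\in F_{q-1}$, and then $b-db'\in F_{q-1}$. So after subtracting a coboundary we may assume that $b\in F_0\subset\B_{hor}$. Then $L_xb=d\iota_xb+\iota_xdb=0$ for all $x\in\g[t]$, that is, $b\in\B_{bas}$. Thus $\B_{\kbas}/\B_{bas}$ is acyclic.
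\end{proof}

\begin{proposition}\label{prop:hor}
If $\A=\A^{\fin}$, then $H^q(\g[t],\fk;(\A\otimes\W)_{hor})=0$ for all $q>0$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:MQ}, $(\A\otimes\W)_{hor}$ is isomorphic to $\A_{hor}\otimes\W$ with the action \eqref{eq:twist}, which is the diagonal action on $\fk$. Let $P$ be the space of $\g'$-finite, $\fz[t]$-invariant vectors of $\A_{hor}$. On $\bigwedge\fu^*\otimes\W$, the algebra $\fz[t]$ acts trivially and $\g'$ acts locally finitely. So the complex in question is
\[
C=\Bigl(\bigwedge\fu^*\otimes P\otimes\W\Bigr)^{\g'}.
\]

Let $\mathcal{N}\subset\mathrm{End}\,\A$ be the span of the $L_x$ with $x\in\fu$ and the $c^{\xi^*}_{(n)}$ with $n\ge0$. By \eqref{eq:Wstar}, it preserves $\A_{hor}$, commutes with $\fz[t]$, and is a locally finite $\g'$-module under the bracket. Hence $\mathcal{N}$ preserves $P$, and the subspaces
\[
P_s:=\{v\in P\mid \mathcal{N}^sv=0\}\qquad(s\ge0)
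\]
are $\g'$-stable. They exhaust $P$. To see this, let $v$ be homogeneous. The space $U(\fu)v$ is finite-dimensional, and only finitely many of the anticommuting operators $c^{\xi_i^*}_{(n)}$, $n\ge0$, are non-zero on it. The subspace generated from $U(\fu)v$ by these operators is therefore finite-dimensional, graded and $\mathcal{N}$-stable. As $\mathcal{N}$ lowers the weight, it acts nilpotently there.

The $P_s$ define an exhaustive filtration of $C$ by subcomplexes, starting from $0$. On $(P_s/P_{s-1})\otimes\W$, the action \eqref{eq:twist} of $x\in\fu$ reduces to $1\otimes L_x$. So the successive quotients are the complexes
\[
\bigl(C(\fu;\W)\otimes P_s/P_{s-1}\bigr)^{\g'}.
\]
They have no cohomology in positive degrees, by Corollary \ref{cor:W} and the exactness of $\g'$-invariants on locally finite modules. The same then holds for $C$.
\end{proof}

We can now prove the main theorem.

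\begin{theorem}\label{thm:main}
Let $G$ be a compact connected Lie group and $\A$ a chiral $W^*$-module with respect to $\g$. Then the inclusions
\begin{equation}\label{eq:zigzag}
(\A\otimes\W)_{bas}\longrightarrow(\A^{\fin}\otimes\W)_{\kbas}\longleftarrow(\A^{\fin})_{\kbas}
\end{equation}
are quasi-isomorphisms. Thus there is a canonical isomorphism
\[
\mathbf{H}_G(\A)\cong H\bigl((\A^{\fin})_{\kbas}\bigr)
\]
preserving degree and weight. Under it, the chiral principal map is the map induced by the inclusion $\A_{bas}\subset(\A^{\fin})_{\kbas}$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:fin}, we may assume that $\A=\A^{\fin}$. The tensor product $\B=\A\otimes\W$ is a chiral $W^*$-module through its first factor. So the left map is a quasi-isomorphism by Lemma \ref{lem:koszul} and Proposition \ref{prop:hor}. The right map is a quasi-isomorphism by Proposition \ref{prop:k}. Both routes from $\A_{bas}$ to the middle term send $a$ to $a\otimes\mathbf{1}$, which proves the last assertion.
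\end{proof}

\section{Chiral Equivariant Lie Algebroid Cohomology}

\subsection{Transformation Lie Algebroid Cases}

Let $A$ be a Lie algebroid on a manifold $M$ with a Lie algebra morphism $\g\to\Gamma(M,A)$. We denote by $\Omega_\ch(A)$ the complex of global sections constructed in \cite[Sections 5 and 6]{Oku}. It is a commutative vertex superalgebra with non-negative weights and a differential $\mathfrak{sg}[t]$-module. Its chiral basic and chiral equivariant cohomologies are written $H_{\ch,bas}(A)$ and $H_{\ch,G}(A)$. On $\Omega_\ch(A)$ and on $\Omega_\ch(A)\otimes\W$ we have
\begin{equation}\label{eq:comm}
[L_{\xi t^n},v_{(m)}]=\sum_{i=0}^n\binom{n}{i}(L_{\xi t^i}v)_{(n+m-i)},
\end{equation}
and likewise for $\iota$ \cite[Lemma 2.9, Remark 6.5]{Oku}.

Let $\g$ act infinitesimally on $M$. Let $A=M\times\g$ be the transformation Lie algebroid, with $\g$ mapped to the constant sections. Let $V_M$ be the degree $0$ part of $\Omega_\ch(A)$, the algebra of \textit{chiral functions}. Over a chart $U$ with coordinates $y^a$ it is $C^\infty(U)\otimes\K[T^ny^a\mid n\ge1]$, where $T$ is the translation operator. By \eqref{eq:comm}, $\g[t]$ acts on $V_M$ by derivations, and for a function $\phi$ we have
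\begin{equation}\label{eq:jet}
\xi t^n\cdot\frac{T^m\phi}{m!}=\frac{T^{m-n}(\xi\phi)}{(m-n)!}\quad(n\le m),\qquad \xi t^n\cdot T^m\phi=0\quad(n>m).
\end{equation}

\begin{theorem}\label{thm:transf}
For every compact connected Lie group $G$ and every transformation Lie algebroid $M\times\g$, there is a canonical isomorphism of vertex superalgebras
\[
H_{\ch,G}(M\times\g)\cong H(\g[t],\fk;V_M).
\]
In particular, $H_{\ch,G}(M\times\g)$ is commutative. The chiral principal map is an isomorphism of $H_{\ch,bas}(M\times\g)$ onto its degree $0$ part.
\end{theorem}
\begin{proof}
By \cite[Section 6.2, Theorem 6.6]{Oku}, $\A=\Omega_\ch(M\times\g)$ is a chiral $W^*$-module. As a complex it is $C(\g[t];V_M)$, and $\iota_x$ is the contraction with $x$. Hence
\[
\A^{\fin}=\A,\qquad \A_{\kbas}=C(\fu;V_M)^\fk,\qquad \A_{bas}=V_M^{\g[t]} .
\]
If $\xi t^n\in\fk$, then $\xi t^i\in\fk$ for $0\le i\le n$. So by \eqref{eq:comm} the three complexes in \eqref{eq:zigzag} are vertex subalgebras of $\A\otimes\W$. The assertions now follow from Theorem \ref{thm:main}.
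\end{proof}

For commutative $G$ we have $\fu=0$, and we recover \cite[Corollary 6.7]{Oku}.

\subsection{Poisson-Lie Group Cases}

Let $(G,\Pi)$ be a compact connected Poisson-Lie group and $G^*$ its simply connected dual. The left invariant $1$-forms identify the cotangent Lie algebroid $T^*G^*$ with the transformation Lie algebroid $G^*\times\g$ of the infinitesimal dressing action \cite[Proposition 5.25]{Lu}. The next lemma, in which $\K=\mathbb{R}$, is well known for the standard Poisson structure of \cite{LW}. We include a proof which covers every $\Pi$.

\begin{lemma}\label{lem:lin}
There is a diffeomorphism $G^*\cong\g^*$ which carries the infinitesimal dressing action to the coadjoint action.
\end{lemma}
\begin{proof}
Let $\mathfrak{d}=\g\oplus\g^*$ be the double Lie algebra, and let $\mathbb{D}$ and $\tilde G$ be the simply connected groups of $\mathfrak{d}$ and $\g$. The dressing vector fields on the compact group $G$ are complete, and hence so are those on $\tilde G$. Therefore the multiplication $G^*\times\tilde G\to\mathbb{D}$ is a diffeomorphism, and $G^*$ with the dressing action is isomorphic to the $\tilde G$-space $\mathbb{D}/\tilde G$ (see \cite[Chapter 2]{Lu}).

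By averaging, the cocycle $G\to\bigwedge^2\g$ defining $\Pi$ is the coboundary of some $\mathbf{r}\in\bigwedge^2\g$. The Schouten bracket $[\mathbf{r},\mathbf{r}]$ is then invariant. With the appropriate sign, the graph of $\mathbf{r}$ is a $\g$-stable complement $\mathfrak{p}\cong\g^*$ of $\g$ in $\mathfrak{d}$, whose bracket takes values in $\g$ and is a fixed multiple of $[\mathbf{r},\mathbf{r}]$.

Let $\g_i$ be the simple ideals of $\g$, and $\mathbf{r}_i$ the component of $\mathbf{r}$ in $\bigwedge^2\g_i$. The invariants of $\bigwedge^3\g$ are spanned by $\bigwedge^3\fz$ and one line in each $\bigwedge^3\g_i$. A Schouten bracket has no component in $\bigwedge^3\fz$, so $[\mathbf{r},\mathbf{r}]=\sum_i[\mathbf{r}_i,\mathbf{r}_i]$. It follows that $\mathfrak{d}$ is the direct sum of the abelian algebra $\fz\oplus\fz^*$ and the doubles $\mathfrak{d}_i$ of $(\g_i,\mathbf{r}_i)$, and that
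\[
\mathfrak{d}_i\cong\g_i\otimes\mathbb{R}[\varepsilon]/(\varepsilon^2-a_i)\qquad\text{for some } a_i\in\mathbb{R}.
\]

Suppose that $a_i>0$. Then $\mathfrak{d}_i\cong\g_i\oplus\g_i$ with $\g_i$ embedded diagonally, and the invariant form is definite on both summands. The isotropic subalgebra $\g_i^*$, being complementary to the diagonal, is then the graph of an automorphism of $\g_i$ without non-zero fixed vectors. A compact simple Lie algebra has no such automorphism \cite{BM}. Hence $a_i\le0$, and $\mathfrak{d}_i$ is $\g_i\ltimes\g_i^*$ or $\g_i\otimes\C$. So the exponential map induces an equivariant diffeomorphism $\mathfrak{p}\to\mathbb{D}/\tilde G$; for the complex factors this is the Cartan decomposition.
\end{proof}

We may thus take for $M$ the real vector space $\mathrm{Lie}(G)^*$, which we identify with $\mathrm{Lie}(G)$ by an invariant inner product. Let $y^a$ be the coordinates for an orthonormal basis, and $c^a\in\Omega_\ch(M\times\g)$ the corresponding odd generators. Choose homogeneous free generators $P_1,\dots,P_\ell$ of the invariant polynomials so that $P_1,\dots,P_{\ell'}$ generate those of $\g'$ and the others are linear coordinates on $\fz$. Here $\ell$ and $\ell'$ are the ranks of $\g$ and $\g'$. Set
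\[
E_i:=\sum_a\frac{\partial P_i}{\partial y^a}\,Tc^a\qquad(1\le i\le\ell').
\]
These elements have degree $1$ and weight $1$.

By \eqref{eq:jet}, the subalgebra $V^{\mathrm{pol}}:=\K[T^ny^a\mid n\ge0]$ of $V_M$ is the symmetric algebra of the graded dual of $\g[t]$, with the coadjoint action. The algebra $\fz[t]$ acts trivially on $V_M$, and the coordinates on $\fz[t]$ split off from $V^{\mathrm{pol}}$ as a tensor factor. So \cite[Theorem B]{FGT}, applied to $\g'$, takes the following form.

\begin{theorem}[Fishel-Grojnowski-Teleman]\label{thm:FGT}
The algebra $H(\g[t],\fk;V^{\mathrm{pol}})$ is the free supercommutative algebra on the classes of $T^nP_i$ $(1\le i\le\ell)$ and $T^nE_i$ $(1\le i\le\ell')$ with $n\ge0$.
\end{theorem}

\begin{theorem}\label{thm:PL}
For every compact connected Poisson-Lie group $(G,\Pi)$, there is an isomorphism of commutative vertex superalgebras
\begin{multline*}
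H_{\ch,G}(T^*G^*)\cong C^\infty(\mathrm{Lie}(G)^*)^G\otimes\K\bigl[T^nP_i\bigm|1\le i\le\ell,\ n\ge1\bigr]\\
\otimes\bigwedge\bigl(T^nE_i\bigm|1\le i\le\ell',\ n\ge0\bigr).
\end{multline*}
The generator $T^nP_i$ has degree $0$ and weight $n$, and $T^nE_i$ has degree $1$ and weight $n+1$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:transf} and Lemma \ref{lem:lin}, we have to compute the cohomology of $C(\fu;V_M)^G$ for $M=\mathrm{Lie}(G)^*$. Let $\mathcal{R}\subset\mathcal{C}$ be the algebras of polynomial and of smooth functions on $M$. We claim that, for a finite-dimensional $G$-module $U$, the $\mathcal{R}^G$-module $(\mathcal{R}\otimes U)^G$ is free and the map
\[
\mathcal{C}^G\otimes_{\mathcal{R}^G}(\mathcal{R}\otimes U)^G\to(\mathcal{C}\otimes U)^G
\]
is bijective. By Kostant \cite{Kos63}, $(\mathcal{R}\otimes U)^G$ has an $\mathcal{R}^G$-basis whose values are linearly independent at every regular point. Since the regular points are dense, this gives the injectivity. The surjectivity is the theorem that, for representations of a compact group, the polynomial equivariant maps generate the smooth ones over the smooth invariant functions \cite{Poe}.

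The weight $n$ part of $C^q(\fu;V_M)$ is $\mathcal{C}\otimes U$, where $U$ is a finite-dimensional $G$-module spanned by monomials in the $T^my^a$ and $T^mc^a$ with $m\ge1$. The weight $n$ part of $C^q(\fu;V^{\mathrm{pol}})$ is $\mathcal{R}\otimes U$. The differential is $\mathcal{C}$-linear by \eqref{eq:jet}. So the claim gives an isomorphism of differential graded algebras
\[
C(\fu;V_M)^G\cong\mathcal{C}^G\otimes_{\mathcal{R}^G}C(\fu;V^{\mathrm{pol}})^G .
\]
In each weight, $C(\fu;V^{\mathrm{pol}})^G$ is a bounded complex of free modules over $\mathcal{R}^G=\K[P_1,\dots,P_\ell]$, and its cohomology is free by Theorem \ref{thm:FGT}. Such a complex splits, so its cohomology commutes with the extension of scalars. The assertion now follows from Theorem \ref{thm:FGT}.
\end{proof}

For commutative $G$ we have $\ell'=0$ and the $P_i$ are coordinates on $G^*$, so that we recover \cite[Proposition 6.8]{Oku}. Finally, we determine the exact range of \eqref{eq:oku}.

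\begin{corollary}\label{cor:sharp}
Let $G$ be a compact connected Lie group. The graded spaces $\mathbf{H}_{bas}(\A)$ and $\mathbf{H}_G(\A)$ are isomorphic for all chiral $W^*$-modules $\A$ if and only if $G$ is commutative.
\end{corollary}
\begin{proof}
If $G$ is commutative, then $\fk=\g[t]$ and $\A^{\fin}=\A$, and Theorem \ref{thm:main} applies. Otherwise $\ell'\ge1$. Give $G$ any Poisson-Lie structure, for instance zero, and take $\A=\Omega_\ch(T^*G^*)$. Then $\mathbf{H}^1_{bas}(\A)=0$ by Theorem \ref{thm:transf}, whereas $E_1$ is a non-zero class in $\mathbf{H}^1_G(\A)$ by Theorem \ref{thm:PL}.
\end{proof}

\end{document}
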